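\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator\PP{P}
\DeclareMathOperator\EE{E}
\DeclareMathOperator\Cov{Cov}
\DeclareMathOperator\Inf{Inf}
\DeclareMathOperator\dist{dist}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Law of large numbers without ballisticity for random walks in laterally decoupled dynamic random environments}
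\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a nearest-neighbor random walk $X$ on $\Z$ in a stationary dynamic environment whose space-time boxes decorrelate along directions of speed larger than $u$. We prove that $\max\{X_t/t,u\}$ converges almost surely to a constant. No ballisticity, ellipticity or monotonicity is assumed, and the decoupling error $\delta(s)$ at scale $s$ only has to satisfy $\int^\infty \delta(s)\,\dd s/s<\infty$. An example shows that this condition and the level $u$ are both optimal. As a consequence, walks driven by the simple exclusion process with any asymmetry, by the symmetric zero-range process, or by independent particles satisfy a strong law of large numbers at every density and for all bounded local jump rates.

\medskip\noindent
\emph{Keywords and phrases.} Random walk, dynamic random environment, lateral decoupling, exclusion process, zero-range process.

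\noindent MSC 2020: 60K37, 60K35, 60F15.
\end{abstract}

\section{Introduction}

A random walk in a dynamic random environment is a particle whose jump rates are read from a random field that changes in time. The first question about it is whether it has an asymptotic speed. This is difficult when the field is a conservative particle system. Such a system remembers its past along a characteristic direction, and the walk may keep coming back to parts of it that it has already used.

Arcanjo, Baldasso, Hil\'ario and dos Santos \cite[Theorem~2.1]{ABHS} proved a strong law of large numbers on $\Z$ under two hypotheses. The first is a lateral decoupling: dependence travels no faster than some speed $v_\circ$, up to a superpolynomially small error. The second is that the walk moves faster than some $v_\star>v_\circ$, again up to a superpolynomially small error. They verified the second hypothesis when all local drifts exceed $v_\circ$, and so obtained the law of large numbers for strongly drifted walks on the zero-range and asymmetric exclusion processes.

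In this paper we remove the ballisticity hypothesis and find the optimal rate of decoupling. Our main result, Theorem~\ref{t:main}, is a dichotomy that follows from lateral decoupling alone: either $\limsup X_t/t\le v_\circ$ almost surely, or $X_t/t$ converges almost surely to a constant larger than $v_\circ$. The decoupling error only has to be summable over dyadic scales, so that $(\log s)^{-1-\varepsilon}$ is enough. Theorem~\ref{t:sharp} shows that the conclusion fails for every non-summable rate, and that below $v_\circ$ the speed need not exist.

The dichotomy can be applied from both sides of a characteristic direction. If the environment has only one such direction, then a walk that escapes from it on neither side must follow it, and the speed exists in all cases. We show that the exclusion and zero-range processes of \cite{ABHS} are of this kind, which gives the law of large numbers for all values of the parameters (Corollary~\ref{c:particles}). For asymmetric exclusion it was known only for large drifts. For symmetric exclusion and for independent particles, the result includes the critical density that was left open in \cite{HKT,CKR,CP}. Section~\ref{ss:discussion} contains a detailed comparison.

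\subsection*{Outline of the paper}

Section~\ref{s:setting} presents the model, the results and the earlier literature. Section~\ref{s:overview} reduces the main theorem to two renormalization steps, which are established in Sections~\ref{s:widen} and~\ref{s:lower} and combined in Section~\ref{s:main}. Section~\ref{s:particles} verifies the decoupling for the particle systems, and Section~\ref{s:sharp} constructs the counterexample. Appendix~\ref{s:appendix} proves a deviation bound for the second-class particle.

\section{Mathematical setting and main results}\label{s:setting}

We use the model of \cite{ABHS}. We describe the environment and the walk first, and then state the general results and their applications.

\medskip\noindent\textbf{Notation.}
Let $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, $\R_+=[0,\infty)$ and $\LL=\Z\times\R_+$. The second coordinate is time. For events $A_1,A_2$, put $\Cov(A_1,A_2)=\PP(A_1\cap A_2)-\PP(A_1)\PP(A_2)$. A \emph{square of side $s$} is a translate of $[0,s]^2$ contained in $\R\times\R_+$.

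\medskip\noindent\textbf{Constants.}
The letter $C$ denotes a finite positive constant that may change from line to line. Constants with a subscript keep their value. No constant depends on the scale under consideration.

\subsection{The dynamic random environment}

Let $E$ be a measurable space. An \emph{environment} is a jointly measurable $E$-valued random field $\eta=(\eta_t(x))_{(x,t)\in\LL}$ whose law is invariant under shifts by elements of $\LL$. An event or random variable is \emph{supported on} $B\subset\R^2$ if, up to null sets, it is measurable with respect to $(\eta_t(x))_{(x,t)\in B\cap\LL}$. Fix $u\in\R$.

\medskip\noindent\textbf{Decoupling Assumption $(\mathrm D^+_u)$:}
There are $K\ge2$ and a non-increasing function $\delta:[1,\infty)\to[0,1]$ with
\begin{equation}\label{e:dini}
\int_1^\infty \frac{\delta(s)}{s}\,\dd s<\infty
\end{equation}
such that the following holds. If $B$ is a square of side $s\ge1$ and
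\begin{equation}\label{e:sep}
t\ge Ks,\qquad x-ut\ge Ks,
\end{equation}
then $\Cov(A_1,A_2)\le\delta(s)$ for all events $A_1$ supported on $B$ and $A_2$ supported on $B+(x,t)$.

\medskip
Assumption $(\mathrm D^-_u)$ is the mirror image, with $x-ut\le-Ks$ in \eqref{e:sep}.

The decoupling assumption of \cite{ABHS} asks for constants $v_\circ,\kappa_\circ,C_\circ,C',C''>0$ and $\gamma_\circ>1$ with the following property. Let $f_1,f_2$ be $[0,1]$-valued and supported on half-strips $(-\infty,x_1]\times[t_1,t_1+s]$ and $[x_2,\infty)\times[t_2,t_2+s]$, at horizontal distance $d_H$ and vertical distance $d_V$. Then
\begin{equation}\label{e:oldDEC}
d_H\ge v_\circ d_V+C's+C''\quad\Longrightarrow\quad \Cov(f_1,f_2)\le C_\circ e^{-\kappa_\circ(\log d_H)^{\gamma_\circ}}.
\end{equation}
This implies $(\mathrm D^+_{v_\circ})$ with $K=2+C'+C''$. Indeed, two squares as in \eqref{e:sep} lie in half-strips with $d_H=x-s\ge s$ and $d_V=t-s$.

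\subsection{The random walk}

Fix $\Lambda\ge1$ and measurable functions $\alpha,\beta:E\to\R_+$ with $\alpha+\beta\le\Lambda$. Let $\Pi$ be a Poisson process of unit intensity on $\LL\times[0,\Lambda]$, independent of $\eta$. A walker at site $x$ that meets a point $(x,t,U)\in\Pi$ jumps to $x+1$ if $U\le\alpha(\eta_t(x))$, jumps to $x-1$ if $\alpha(\eta_t(x))<U\le(\alpha+\beta)(\eta_t(x))$, and otherwise stays. Each starting point $(x,s)\in\LL$ gives a c\`adl\`ag function $Z:[s,\infty)\to\Z$ with $Z(s)=x$. We call these functions \emph{paths}. The random walk $X=(X_t)_{t\ge0}$ is the path started at $(0,0)$.

\subsection{Results: general setting}

\begin{theorem}\label{t:main}
Assume $(\mathrm D^+_u)$. There is a constant $v\ge u$ such that
\begin{equation}\label{e:main}
\lim_{t\to\infty}\max\Big\{\frac{X_t}{t},u\Big\}=v\qquad\PP\text{-almost surely.}
\end{equation}
If $v>u$, then $X_t/t\to v$ almost surely and in $L^p$ for every $p\in[1,\infty)$, and
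\begin{equation}\label{e:rate}
\sum_{k\ge1}\PP\Big(\sup_{t\le2^k}|X_t-vt|>\varepsilon2^k\Big)<\infty\qquad\text{for every }\varepsilon>0.
\end{equation}
\end{theorem}

\begin{corollary}\label{c:LLN}
Under either of the following conditions, $X_t/t$ converges to a constant, almost surely and in $L^p$ for every $p\in[1,\infty)$.
\begin{enumerate}
\item[a)] For some $u$, Assumption $(\mathrm D^+_u)$ holds and $\PP(\limsup_{t\to\infty}X_t/t>u)>0$.
\item[b)] For some $c\in\R$, Assumption $(\mathrm D^+_u)$ holds for all $u>c$ and $(\mathrm D^-_u)$ holds for all $u<c$.
\end{enumerate}
\end{corollary}

The law of large numbers in \cite{ABHS} assumes \eqref{e:oldDEC} together with
\begin{equation}\label{e:oldBAL}
\PP(X_t\le v_\star t)\le C_\star e^{-\kappa_\star(\log t)^{\gamma_\star}},\qquad t\ge1,
\end{equation}
for some $v_\star>v_\circ$, $\gamma_\star>1$ and $C_\star,\kappa_\star>0$. It is thus a special case of a). Condition b) concerns the environment only.

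The next result shows that Theorem~\ref{t:main} is sharp in two respects.

\begin{theorem}\label{t:sharp}
Let $0<\varepsilon<a<b$, and let $\delta:[1,\infty)\to(0,1]$ be a non-increasing function that violates \eqref{e:dini}. There are an environment with finite $E$ and rates $\alpha,\beta\ge1$, with $\alpha-\beta\ge a-\varepsilon$, such that:
\begin{enumerate}
\item[a)] $|\Cov(A_1,A_2)|\le\delta(s)$ whenever $A_1,A_2$ are supported on two squares of side $s\ge1$ at distance at least $s$;
\item[b)] the decoupling \eqref{e:oldDEC} holds for every $v_\circ>b$;
\item[c)] almost surely, $\liminf_{t\to\infty}X_t/t\le a$ and $\limsup_{t\to\infty}X_t/t\ge b$.
\end{enumerate}
\end{theorem}

By a) and c), condition \eqref{e:dini} cannot be weakened, even if the environment decouples in all directions and all local drifts are large. By b) and c), with $a$ and $b$ just below $v_\circ$, the level $u$ in \eqref{e:main} cannot be lowered, even under \eqref{e:oldDEC}.

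\subsection{Results: conservative particle systems}\label{ss:particles}

We consider three systems in equilibrium. Each has a \emph{characteristic speed} $c$.

\emph{Zero-range process.} A site with $k$ particles sends one of them to a uniformly chosen neighbor at rate $g(k)$. As in \cite{ABHS}, we assume $g(0)=0$ and $0<\Gamma_-\le g(k+1)-g(k)\le\Gamma_+$ for all $k$. The initial law is the translation-invariant product equilibrium of density $\rho>0$; see \cite{Andjel}. Here $c=0$.

\emph{Simple exclusion process.} Particles attempt jumps to the right at rate $p\in[0,1]$ and to the left at rate $1-p$. An attempt succeeds if the target is empty. The initial law is product Bernoulli of density $\rho\in[0,1]$. Here $c=(2p-1)(1-2\rho)$.

\emph{Independent particles.} Sites start with independent Poisson$(\rho)$ numbers of particles, which jump independently, to the right at rate $p$ and to the left at rate $1-p$. Here $c=2p-1$.

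To let the walk see several sites, we fix $r\in\N_0$ and take as environment the field of windows $(\eta_t(x+j))_{|j|\le r}$, where $\eta_t(x)$ is the occupation number.

\begin{proposition}\label{p:particles}
For each of these systems and each $r$, Assumption $(\mathrm D^+_u)$ holds for all $u>c$, and $(\mathrm D^-_u)$ holds for all $u<c$.
\end{proposition}

\begin{corollary}\label{c:particles}
For each of these systems, at every density, and for all bounded rates $\alpha,\beta$ that depend on finitely many sites around the walker, $X_t/t$ converges to a constant, almost surely and in every $L^p$, $1\le p<\infty$.
\end{corollary}
\begin{proof}
Combine Proposition~\ref{p:particles} with Corollary~\ref{c:LLN}b).
\end{proof}

The same holds for walks in discrete time; see Remark~\ref{r:discrete}.

\subsection{Related works and discussion of the results}\label{ss:discussion}

Blondel, Hil\'ario and Teixeira \cite{BHT} proved a law of large numbers when boxes of size $s$ that are separated in time decorrelate like a sufficiently high power of $1/s$. Such environments satisfy $(\mathrm D^\pm_u)$ for every $u$. For the walks considered here, Corollary~\ref{c:LLN}b) replaces that polynomial rate by the optimal condition \eqref{e:dini}. A condition of the same form appears in Berbee's strong law for bounded mixing sequences \cite{Berbee}.

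Lateral decoupling was used by Hil\'ario, Kious and Teixeira \cite{HKT} to obtain the speed of a discrete-time walk on symmetric exclusion, or on independent symmetric particles, at all but two densities. Conchon-Kerjan, Kious and Rodriguez \cite{CKR} showed that these two densities coincide, and listed the law of large numbers at the remaining one as an open question. Conchon-Kerjan and Palaniappan \cite{CP} treated a general class of monotone environments at all but countably many densities, and independent particles with a common drift at all but one. They left open both that density and the asymmetric exclusion process beyond the large drifts of \cite{ABHS}. These three works use monotonicity of the walk in the density. Corollary~\ref{c:particles} gives the existence of the speed at these critical densities and for asymmetric exclusion, without monotonicity.

Two ideas in our proof come from \cite{BHT} and are also central to \cite{HKT,ABHS}. One is that a fast crossing of a large box forces two separated fast crossings of smaller boxes. The other is that, since paths are ordered, a slow path is a trap for all paths to its left. What we add is a quantity that decreases from scale to scale up to summable errors, and whose decrements bound the slowdown probabilities \emph{linearly}. Slowdowns are then controlled without ever decoupling along a slow trajectory, which is the step for which \cite{ABHS} needs \eqref{e:oldBAL}. The example in Theorem~\ref{t:sharp} adapts the multiscale Poisson constructions of \cite{Heil,BHT}.

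The superpolynomial deviation bound of \cite{ABHS} itself implies \eqref{e:oldBAL}, and it does not hold in our generality. For instance, static i.i.d.\ environments satisfy \eqref{e:oldDEC} for every $v_\circ>0$, and there a walk with positive speed can have polynomial slowdown probabilities \cite{DPZ}. We do not identify the speed at the critical densities or study fluctuations. For mixtures of particles with different drifts, considered in \cite{CP}, Corollary~\ref{c:LLN}b) does not apply.

\subsection{Basic properties of the construction}\label{ss:basic}

From now on, an event supported on $B$ may also depend on $\Pi\cap(B\times[0,\Lambda])$. We use three properties.

\begin{enumerate}
\item[(P1)] \emph{Ordering.} Almost surely, the restriction of a path to a later half-line is a path, and two paths with $Z(s)\le Z'(s)$ satisfy $Z(t)\le Z'(t)$ for all $t\ge s$. Indeed, paths merge when they meet, and neighboring sites never carry simultaneous points of $\Pi$.

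\item[(P2)] \emph{Bounded speed.} Given $(z,s)\in\LL$, let $z+N_t$ be the position at time $s+t$ of a walker that starts at $(z,s)$ and jumps right at every point of $\Pi$ it meets. A path with $Z(a)\le z$ for some $a\ge s$ satisfies $Z(b)\le z+N_{b-s}$ for all $b\ge a$. As $N$ is a Poisson process of rate $\Lambda$, we have $\PP(N_j\ge y)\le e^{2\Lambda j-y}$ for $j\in\N$ and $y\in\R$. The mirror statement also holds.

\item[(P3)] \emph{Decoupling.} Assumption $(\mathrm D^+_u)$ remains true for the enlarged notion of support. The two squares are disjoint, so $A_1$ and $A_2$ are independent given $\eta$. With $f_i=\PP(A_i\mid\eta)$, it follows that $\Cov(A_1,A_2)=\int_0^1\int_0^1\Cov(\{f_1>y_1\},\{f_2>y_2\})\,\dd y_1\dd y_2\le\delta(s)$.
\end{enumerate}

\begin{remark}\label{r:discrete}
The proof of Theorem~\ref{t:main} uses only the local jump rule, (P1)--(P3), and invariance under shifts in $2\Z\times2\N_0$. All of these hold if $\alpha+\beta=\Lambda=1$ and $\Pi=\{(x,n,U_{x,n}):n\in\N,\ x+n\text{ odd}\}$, with i.i.d.\ uniform variables $U_{x,n}$. Up to a shift of the environment by one time unit, $X$ is then the discrete-time walk of \cite{HKT,CKR,CP}. So Theorem~\ref{t:main} and its corollaries apply to that walk. The proof of Proposition~\ref{p:particles} also works for any overall jump rate of the environment, and for independent particles that perform lazy discrete-time walks, with $c$ their mean step.
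\end{remark}

\section{Proof overview}\label{s:overview}

In Sections~\ref{s:overview}--\ref{s:main} we assume $(\mathrm D^+_u)$. We fix $u_0>u$ and set
\[
u_1=\max\{u_0,2\Lambda+1\},\qquad \cV=[u_0,u_1+1].
\]
Constants in these sections may depend on $\Lambda,u,u_0,K$ and $\delta$, but are uniform in $v\in\cV$.

For a path $Z$ and $v\in\R$, write $Z^v(t)=Z(t)-vt$. For $x\in\R$, $w>0$ and a compact interval $I\subset\R_+$, define the crossing events
\begin{align*}
A(v;x,w,I)&=\{\text{there are a path $Z$ and $a<b$ in $I$ with } Z^v(a)<x,\ Z^v(b)>x+w\},\\
\tilde A(v;x,w,I)&=\{\text{there are a path $Z$ and $a<b$ in $I$ with } Z^v(a)>x+w,\ Z^v(b)<x\}.
\end{align*}
They say that a strip of width $w$ moving at speed $v$ is crossed during $I$, to the right and to the left respectively. Since jumps have size one, $[a,b]$ can be shortened so that $Z^v$ stays in $[x-2,x+w+2]$ on it. Hence both events are supported on
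\begin{equation}\label{e:support}
\{(z,t):t\in I,\ x-2\le z-vt\le x+w+2\}.
\end{equation}
Let
\[
q(v,w,t)=\sup\{\PP(A(v;x,w,I)):x\in\R,\ |I|\le t\}.
\]
This quantity is non-increasing in $w$ and non-decreasing in $t$.

\begin{definition}
Let $m\ge1$. A pair $(v,\mu)\in[u_0,\infty)\times(0,\infty)$ is \emph{$m$-admissible} if
\begin{equation}\label{e:adm}
q(v,w,t)\le\frac{\mu mt}{w^2}\qquad\text{for all }0<w\le m\text{ and }t\ge1.
\end{equation}
\end{definition}

One can think of $v$ as an upper bound on the speed at scale $m$, and of $\mu$ as the extra speed that the remaining fluctuations could produce. Increasing $\mu$ preserves admissibility. The following lemma shows that admissible pairs exist.

\begin{lemma}\label{l:speed}
For all $v\in\R$ and $w,t>0$,
\begin{equation}\label{e:speed}
q(v,w,t)\le\lceil t\rceil e^{2|v|-w}\sum_{j=1}^{\lceil t\rceil}e^{(2\Lambda-v)j}.
\end{equation}
In particular, $(u_1,2e^{2u_1}/m)$ is $m$-admissible for every $m\ge1$.
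\end{lemma}

There are two ways of passing from scale $m$ to scale $32m$. The first is always available. Up to the decoupling error, it halves $\mu$ and raises $v$ by a multiple of $\mu$.

\begin{proposition}\label{p:widen}
There are $C_1\ge1$ and a bounded positive function $\bar\delta$ with $\sum_k\bar\delta(32^k)<\infty$ such that the following holds for all large $m$. If $(v,\mu)$ is $m$-admissible, $v\in\cV$ and $\mu\le\sqrt m$, then
\[
(v+C_1\mu',\ \mu'/2)\text{ is $32m$-admissible},\qquad\text{where }\mu'=\mu+C_1\bar\delta(m).
\]
\end{proposition}

The second applies when slowdowns are much more likely than $\mu+\delta(m)$. It lowers $v$ by a multiple of their probability.

\begin{proposition}\label{p:lower}
For each $\theta\in(0,1)$ there is $C_\theta$ with the following property. Let $m\ge C_\theta$ be an even integer, let $(v,\mu)$ be $m$-admissible with $v\in\cV$ and $v\ge u_0+\theta$, and put
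\[
p=\PP\Big(\inf_{t\le m}(X_t-vt)<-2\theta m\Big).
\]
If $p\ge C_\theta(\mu+\delta(m))$, then $(v-\Delta,\theta\Delta)$ is $32m$-admissible for some $\Delta\ge p/C_\theta$.
\end{proposition}

To prove Theorem~\ref{t:main}, we follow the infimum of $v+(2C_1+2)\mu$ over the $32^k$-admissible pairs. Proposition~\ref{p:widen} shows that this sequence has bounded variation and that its limit bounds $\limsup X_t/t$. If the limit exceeds $u_0$, Proposition~\ref{p:lower} bounds the slowdown probabilities by the increments of the sequence, up to summable terms. The Borel--Cantelli lemma then gives the matching lower bound.

\begin{proof}[Proof of Lemma~\ref{l:speed}]
Let $Z,a,b$ realize $A(v;x,w,[s,s+t])$. Choose $n\in s+\{0,\dots,\lceil t\rceil-1\}$ and $j\in\{1,\dots,\lceil t\rceil\}$ with $a\in[n,n+1]$ and $b\in[n+j-1,n+j]$. Then
\[
Z(a)\le z:=\lfloor x+vn+|v|\rfloor,\qquad Z(b)>x+w+v(n+j)-|v|.
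\]
So the process of (P2) started at $(z,n)$ has $N_j\ge w+vj-2|v|$. A union bound over $n$ and $j$ gives \eqref{e:speed}. For $v=u_1$ the sum in \eqref{e:speed} is at most $1$, and $e^{-w}\le w^{-2}$ gives the last claim.
\end{proof}

\section{Proof of Proposition~\ref{p:widen}}\label{s:widen}

Section~\ref{ss:cells} collects two geometric facts. In Section~\ref{ss:quad} we show that decoupling improves \eqref{e:adm} for $w=m$ and moderate times. Section~\ref{ss:widen} removes the restriction on time by raising the speed.

\subsection{Cells and changes of speed}\label{ss:cells}

For $v\in\cV$, $x\in\R$, $s\ge0$ and $t\ge1$, define the \emph{cell}
\[
\cC_v(x,s,t)=\{(z,r):s\le r\le s+t,\ |z-vr-x|\le2t\}.
\]

\begin{lemma}\label{l:cells}
There is an integer $R\ge2$ with the following property. If $x'\ge x$ and $s'\ge s+Rt$, then events $A_1,A_2$ supported on $\cC_v(x,s,t)$ and $\cC_v(x',s',t)$ satisfy $\Cov(A_1,A_2)\le\delta(t)$.
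\end{lemma}
\begin{proof}
The first cell lies in a square of side $\sigma t$, where $\sigma=4+\max_{v\in\cV}|v|$. The second is its translate by $(x'-x+v(s'-s),s'-s)$. This vector satisfies \eqref{e:sep} for the side $\sigma t$ as soon as $R\ge K\sigma\max\{1,1/(u_0-u)\}$. Now apply (P3).
\end{proof}

\begin{lemma}\label{l:tilt}
Let $v\in\R$ and $\Delta,w,t>0$.
\begin{enumerate}
\item[a)] If $\Delta t\le w/2$, then $q(v-\Delta,w,t)\le q(v,w/2,t)$.
\item[b)] With $t'=\min\{t,w/\Delta\}$, we have $q(v+\Delta,w,t)\le(4t/t')\,q(v,w/2,t')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I=[s,s+t]$. For a), we have $Z^v(r)=Z^{v-\Delta}(r)-\Delta r$, and $\Delta r\in[\Delta s,\Delta s+w/2]$ for $r\in I$. Hence $A(v-\Delta;x,w,I)\subset A(v;x-\Delta s,w/2,I)$.

For b), put $\tau=w/(2\Delta)$. On $A(v+\Delta;x,w,I)$, take a crossing path $Z$ with $Z^{v+\Delta}(a)<x$, and let $b$ be the first time after $a$ at which $Z^{v+\Delta}\ge x+w$. Choose $r\in s+\tau\{0,\dots,\lceil t/\tau\rceil-1\}$ with $b\in(r,r+\tau]$, and let $a'=\max\{a,r-\tau\}$. If $a'=a$, then $Z^v(a')<x+\Delta(r+\tau)$. Otherwise $Z^v(a')<x+w+\Delta(r-\tau)$. Both bounds equal $x+\Delta r+w/2$, while $Z^v(b)>x+\Delta r+w$. Therefore
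\[
A\big(v;\,x+\Delta r+w/2,\ w/2,\ I\cap[r-\tau,r+\tau]\big)
\]
occurs. The interval here has length at most $t'$, and there are $\lceil t/\tau\rceil\le4t/t'$ choices of $r$.
\end{proof}

\subsection{A quadratic estimate}\label{ss:quad}

By \eqref{e:speed}, we can fix $\kappa\in(0,1)$ such that
\begin{equation}\label{e:kappa}
q(v,m/5,\kappa m)\le m^{-2}\qquad\text{for all $v\in\cV$ and all large $m$.}
\end{equation}
Set $\bar\delta(m)=\delta(\kappa m/(2R))+1/m$, with the convention that $\delta=1$ on $(0,1)$. By \eqref{e:dini} and the monotonicity of $\delta$, we have $\sum_k\bar\delta(32^k)<\infty$.

\begin{lemma}\label{l:quad}
There is $C_2\ge1$ such that, for all large $m$, all $m$-admissible $(v,\mu)$ with $v\in\cV$, and all $t\ge1$,
\[
q(v,m,t)\le C_2\Big\{\Big(\frac{\mu t}{m}\Big)^2+\bar\delta(m)\frac tm\Big\}.
\]
\end{lemma}
\begin{proof}
For $t\le\kappa m$ this follows from \eqref{e:kappa}, so let $t>\kappa m$. Put $t_i=2^{-i}t$, and let $N\ge1$ be the least integer with $Rt_N\le\kappa m$. For large $m$,
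\begin{equation}\label{e:N}
t_N\ge\frac{\kappa m}{2R}\ge2,\qquad 2^N\le\frac{2Rt}{\kappa m}.
\end{equation}
Let $\gamma=\kappa/(200R)$ and
\[
h_i=\gamma m\max\{2^{-i/8},2^{-(N-i)/8}\},\qquad1\le i\le N.
\]
Then $h_i\le t_i$ and $4R\sum_ih_i\le100R\gamma m\le m/2$.

Suppose that $Z,a,b$ realize $A(v;x,m,I)$, where $|I|=t$. For $r\in I$, set $F(r)=x$ if $r<a$. If $r\ge a$, let $F(r)$ be the point of $[x,x+m]$ closest to $\sup_{[a,r]}Z^v$. The function $F$ is non-decreasing and goes from $x$ to $x+m$ on $I$. We use the following observation.
\begin{quote}
$(*)$ If $F(r_2)-F(r_1)>2h$, then $A(v;y,h,[r_1,r_2])$ occurs for some $y\in x+h\Z$ with $F(r_1)<y<y+h<F(r_2)$.
\end{quote}
Indeed, such a $y$ exists. The function $Z^v$ is below $y$ on $[a,\max\{a,r_1\}]$, and it exceeds $y+h$ at some time in $[a,r_2]$, which must come later.

Divide $I$ into $2^i$ intervals of length $t_i$, numbered in order. We call them the intervals of level $i$, and say that one is \emph{heavy} if $F$ increases by more than $2h_i$ on it. We claim that one of the following holds:
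\begin{enumerate}
\item[i)] at some level $i\in\{1,\dots,N\}$, two heavy intervals have indices that differ by a number in $[R,2R)$;
\item[ii)] $F$ increases by at least $m/2$ on a union of at most $R$ consecutive intervals of level $N$.
\end{enumerate}
Assume that i) fails. Starting from $W_0=I$, we construct $W_i\subset W_{i-1}$ made of at most $R$ consecutive intervals of level $i$. The set $W_{i-1}$ consists of at most $2R$ intervals of level $i$. Since i) fails, the heavy ones among them lie within $R$ consecutive intervals, and we choose $W_i$ to contain them. The discarded intervals carry a total increase of at most $4Rh_i$. Hence $W_N$ carries an increase of at least $m/2$, which is ii).

In case ii), apply $(*)$ with $h=m/5$. There are at most $2^N$ choices for the starting time and at most $5$ for $y$. By \eqref{e:kappa} and \eqref{e:N}, this case contributes at most $5\cdot2^Nm^{-2}\le C\bar\delta(m)t/m$ to the probability.

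In case i), let $I'$ and $I''$ be the earlier and the later heavy interval. By $(*)$, two events $A(v;y',h_i,I')$ and $A(v;y'',h_i,I'')$ occur, with $y'\le y''$ in $(x+h_i\Z)\cap(x,x+m)$. There are at most $R2^i(m/h_i)^2$ choices of $(I',I'',y',y'')$. For each of them, \eqref{e:support} shows that Lemma~\ref{l:cells} applies with cells of duration $t_i$. By \eqref{e:adm}, this case contributes at most
\begin{align*}
&\sum_{i=1}^NR2^i\Big(\frac m{h_i}\Big)^2\Big\{\Big(\frac{\mu mt_i}{h_i^2}\Big)^2+\bar\delta(m)\Big\}\\
&\qquad\le R\gamma^{-6}\Big(\frac{\mu t}m\Big)^2\sum_{i=1}^N2^{-i/4}+R\gamma^{-2}2^N\bar\delta(m)\sum_{i=1}^N2^{-3(N-i)/4}.
\end{align*}
We used $h_i\ge\gamma m2^{-i/8}$ for the first term and $h_i\ge\gamma m2^{-(N-i)/8}$ for the second. Both sums are bounded uniformly in $N$, and \eqref{e:N} completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{p:widen}}\label{ss:widen}

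\begin{proof}[Proof of Proposition~\ref{p:widen}]
Take $C_1=768C_2$ and $\Delta=C_1\mu'$. Since $\mu\le\sqrt m$, we have $C_1^2\mu'\le m$ for large $m$. We must show that
\begin{equation}\label{e:widengoal}
q(v+\Delta,w,t)\le\frac{16\mu'mt}{w^2}\qquad\text{for }0<w\le32m,\ t\ge1.
\end{equation}
If $w<\Delta$, then $w^2<\mu'm$ and the right-hand side exceeds $1$. If $\Delta\le w\le2m$, then $t'\ge1$ in Lemma~\ref{l:tilt}b), and \eqref{e:widengoal} follows from that lemma and \eqref{e:adm}.

Finally, let $2m\le w\le32m$, and put $t'=\min\{t,2m/\Delta\}\ge1$. We have $\mu t'/m\le2/C_1$ and $\bar\delta(m)\le\mu'/C_1$. Lemmas~\ref{l:tilt}b) and~\ref{l:quad} give
\[
q(v+\Delta,w,t)\le q(v+\Delta,2m,t)\le\frac{4t}{t'}\cdot\frac{3C_2}{C_1}\cdot\frac{\mu't'}m=\frac{\mu't}{64m}\le\frac{16\mu'mt}{w^2}.\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{p:lower}}\label{s:lower}

Fix $\theta\in(0,1)$, $v\in\cV$ and an even integer $m\ge4/\theta$. Put
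\[
\tilde p=\PP\big(\tilde A(v;-2\theta m,\theta m,[0,m])\big).
\]
Since $X$ is a path, $\tilde p\ge p$. We think of a leftward crossing as a trap. In Section~\ref{ss:traps} we show that a given strip is likely to contain a trap within a time of order $m/\tilde p$. In Section~\ref{ss:lower} we chain traps into a barrier that moves more slowly than $v$.

\subsection{Waiting for a trap}\label{ss:traps}

\begin{lemma}\label{l:trap}
For each $\varepsilon>0$ there is $G=G(\varepsilon)\ge1$ with the following property. If $\tilde p>0$ and $\tilde p\ge G\delta(m)$, then
\[
\PP\big(\tilde A(v;x,\theta m/2,I)\big)\ge1-\varepsilon\qquad\text{for all $x\in\R$ and all $I$ with $|I|\ge Gm/\tilde p$.}
\]
\end{lemma}

A direct second moment argument would need $\tilde p^{\,2}\gg\delta(m)$. To avoid this loss, we first group the traps in dyadic blocks.

\begin{proof}
Let $s_0$ be the first even integer in $I$, and let $s_j=s_0+jRm$. Translating the event that defines $\tilde p$ by a vector in $2\Z\times\{s_j\}$, we obtain an event
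\[
E_j=\tilde A(v;x_j,\theta m,[s_j,s_j+m]),\qquad x_j\in(x-2,x],\qquad\PP(E_j)=\tilde p.
\]
It is contained in $\tilde A(v;x,\theta m/2,[s_j,s_j+m])$ and supported on $\cC_v(x,s_j,m)$. For a block $Q$ of consecutive indices, $E_Q=\bigcup_{j\in Q}E_j$ is supported on $\cC_v(x,s_{\min Q},|Q|Rm)$. By Lemma~\ref{l:cells},
\begin{equation}\label{e:blocks}
\Cov(E_Q,E_{Q'})\le\delta(m)
\end{equation}
if $Q,Q'$ are distinct singletons, or if $|Q|=|Q'|$ and $\min Q'\ge\min Q+R|Q|$.

Let $n$ be a power of two. For each $l\ge0$ with $2^l<n$, split $\{0,\dots,n-1\}$ into blocks of size $2^l$, numbered in order. Let $\cW$ be the set of pairs $(Q,Q')$ of blocks of the same size $2^l$ for which the index of $Q'$ minus that of $Q$ lies in $[1,2R)$ if $l=0$, and in $[R,2R)$ if $l\ge1$. Every pair $i<j$ belongs to $Q\times Q'$ for some $(Q,Q')\in\cW$: take the least $l$ with $\lfloor j/2^l\rfloor-\lfloor i/2^l\rfloor<2R$.

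List in increasing order the indices $j<n$ for which $E_j$ occurs. Since $Q$ lies to the left of $Q'$, a set $Q\times Q'$ contains at most one pair of successive entries of this list. Hence
\[
\1_{\bigcup_{j<n}E_j}\ge\sum_{j<n}\1_{E_j}-\sum_{(Q,Q')\in\cW}\1_{E_Q\cap E_{Q'}}.
\]
The set $\cW$ has at most $2Rn2^{-l}$ pairs of blocks of size $2^l$. By \eqref{e:blocks},
\[
\PP\Big(\bigcup_{j<n}E_j\Big)\ge n\tilde p-\sum_{l:\,2^l<n}2Rn2^{-l}\big(4^l\tilde p^{\,2}+\delta(m)\big)\ge n\tilde p\Big(1-2Rn\tilde p-\frac{4R}G\Big).
\]
Assume $G\ge16R$. If $\tilde p\le1/(8R)$, let $n$ be the largest power of two with $n\tilde p\le1/(8R)$. Otherwise let $n=1$. In both cases $n\le1/\tilde p$ and the union has probability at least $1/(32R)$. The same bound holds for any block of $n$ consecutive indices.

Now take $k$ blocks of size $n$, starting at $0,Rn,\dots,(k-1)Rn$, and let $S$ count those for which $E_Q$ occurs. By \eqref{e:blocks} and Chebyshev's inequality,
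\[
\PP(S=0)\le(32R)^2\Big(\frac1k+\delta(m)\Big)\le(32R)^2\Big(\frac1k+\frac1G\Big).
\]
Choose $k\ge2(32R)^2/\varepsilon$ and $G=2+kR^2$. Then $\PP(S=0)\le\varepsilon$. All the events used take place within time $2+kR^2nm\le Gm/\tilde p$ of the start of $I$, which proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{p:lower}}\label{ss:lower}

\begin{proof}[Proof of Proposition~\ref{p:lower}]
Let $\varepsilon=(\theta/256)^2$, take $G=G(\varepsilon)$ from Lemma~\ref{l:trap}, and set
\[
C_\theta=\frac{64G}{\varepsilon\theta^2},\qquad h=\frac{\theta m}8,\qquad T=\frac{Gm}{\tilde p},\qquad\Delta=\frac hT=\frac{\theta\tilde p}{8G}.
\]
Then $p/C_\theta\le\Delta\le\theta$, so $v-\Delta\ge u_0$. The hypothesis gives $\tilde p\ge C_\theta(\mu+\delta(m))$. Hence Lemma~\ref{l:trap} applies, and $\mu m\le\varepsilon h\Delta$. By admissibility,
\begin{equation}\label{e:small}
q(v,w,t)\le\frac{\varepsilon h\Delta t}{w^2}\qquad\text{for }0<w\le m,\ t\ge1.
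\end{equation}
In particular, $q(v,h,T)\le\varepsilon$. We claim that
\begin{equation}\label{e:barrier}
q(v-\Delta,5h,t)\le3\varepsilon\lceil t/T\rceil\qquad\text{for all }t>0.
\end{equation}

Fix $x\in\R$ and $I=[s,s+t]$. Let $r_i=s+iT$, $I_i=[r_i,r_{i+1}]$ and $y_i=x-\Delta r_i$, so that $y_{i+1}=y_i-h$. Call $i$ \emph{good} if $\tilde A(v;y_i,4h,I_i)$ occurs while $A(v;y_i,h,I_i)$ and $A(v;y_i+3h,h,I_i)$ do not. Each $i$ is good with probability at least $1-3\varepsilon$. Suppose that all $0\le i<\lceil t/T\rceil$ are good.

Consider a path with $Z^v(r_i)<y_i+3h$. Then $Z^v\le y_i+4h$ throughout $I_i$. So $Z$ is to the left of the path realizing $\tilde A(v;y_i,4h,I_i)$ when that crossing begins. By (P1), $Z^v<y_i$ when it ends. It follows that
\[
Z^v(r_{i+1})\le y_i+h<y_{i+1}+3h,
\]
and the argument can be repeated on $I_{i+1}$.

Now let $Z$ be a path with $Z^{v-\Delta}(a)<x$ for some $a\in I_j$. Then $Z^v(a)<y_j$, so $Z^v\le y_j+h<y_{j+1}+3h$ on $[a,r_{j+1}]$. By the previous paragraph, $Z^v\le y_i+4h$ on each later $I_i$. Since $y_i+4h+\Delta r_{i+1}=x+5h$, we get $Z^{v-\Delta}\le x+5h$ at all times of $I$ after $a$. Thus $A(v-\Delta;x,5h,I)$ does not occur, which proves \eqref{e:barrier}.

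As $10h\Delta\le\theta\Delta\cdot32m$, the proposition will follow from
\begin{equation}\label{e:lowergoal}
q(v-\Delta,w,t)\le\frac{10h\Delta t}{w^2}\qquad\text{for }0<w\le32m,\ t\ge1.
\end{equation}
First let $w\le5h$. If $\Delta t>w/2$, the right-hand side exceeds $1$. If $\Delta t\le w/2$, Lemma~\ref{l:tilt}a) and \eqref{e:small} give the better bound $4\varepsilon h\Delta t/w^2$.

For $w=5h$ and $1\le t\le T$, this better bound is at most $\varepsilon t/T$. Together with \eqref{e:barrier}, it shows that $q(v-\Delta,5h,t)\le6\varepsilon t/T$ for all $t\ge1$. Since $\varepsilon=(h/32m)^2$, for $5h\le w\le32m$ we obtain
\[
q(v-\Delta,w,t)\le\frac{6\varepsilon t}T=\frac{6h\Delta t}{(32m)^2}\le\frac{10h\Delta t}{w^2}.
\]
This proves \eqref{e:lowergoal}.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $L_k=32^k$, $C_3=2C_1+2$ and
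\[
\Psi_k=\inf\{v+C_3\mu:(v,\mu)\text{ is $L_k$-admissible}\}.
\]
By Lemma~\ref{l:speed}, $u_0\le\Psi_k\le u_1+C/L_k$. Choose $L_k$-admissible pairs $(v_k,\mu_k)$ with $v_k+C_3\mu_k\le\Psi_k+2^{-k}$. The sequence $(\mu_k)$ is bounded, and $v_k\in\cV$ for large $k$. For all large $k$, Proposition~\ref{p:widen} therefore gives
\[
\Psi_{k+1}\le v_k+(C_3-1)\big(\mu_k+C_1\bar\delta(L_k)\big)\le\Psi_k-\mu_k+2^{-k}+C_1C_3\bar\delta(L_k).
\]
The last two terms are summable and $(\Psi_k)$ is bounded below. Hence
\begin{equation}\label{e:summable}
\sum_k\mu_k<\infty,\qquad\sum_k|\Psi_{k+1}-\Psi_k|<\infty.
\end{equation}
In particular, $\Psi_k$ and $v_k$ converge to the same limit $\bar v\ge u_0$.

Let $\theta\in(0,1)$. If $X_t-v_kt>2\theta L_k$ for some $t\le L_k$, then $A(v_k;\theta L_k,\theta L_k,[0,L_k])$ occurs. By \eqref{e:adm} and \eqref{e:summable},
\begin{equation}\label{e:upper}
\sum_k\PP\Big(\sup_{t\le L_k}(X_t-v_kt)>2\theta L_k\Big)\le\sum_k\frac{\mu_k}{\theta^2}<\infty.
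\end{equation}
Since $\theta$ is arbitrary and $L_{k+1}/L_k=32$, the Borel--Cantelli lemma gives $\limsup X_t/t\le\bar v$ almost surely.

Suppose now that $\bar v>u_0$. Take $0<\theta<\min\{\bar v-u_0,1/(2C_3)\}$ and let
\[
p_k=\PP\Big(\inf_{t\le L_k}(X_t-v_kt)<-2\theta L_k\Big).
\]
For large $k$, Proposition~\ref{p:lower} shows that either $p_k<C_\theta(\mu_k+\delta(L_k))$, or there is $\Delta\ge p_k/C_\theta$ with
\[
\Psi_{k+1}\le v_k-\Delta+C_3\theta\Delta\le\Psi_k+2^{-k}-\Delta/2.
\]
In both cases,
\[
p_k\le2C_\theta\big(\mu_k+\delta(L_k)+|\Psi_{k+1}-\Psi_k|+2^{-k}\big).
\]
So $\sum_kp_k<\infty$, by \eqref{e:dini} and \eqref{e:summable}. Together with \eqref{e:upper} and $v_k\to\bar v$, this gives \eqref{e:rate} with $v=\bar v$ and with $L_k$ in place of $2^k$. The dyadic version follows because $L_k=2^{5k}$ and $\varepsilon$ is arbitrary. Thus $X_t/t\to\bar v$ almost surely. By (P2), the family $(X_t/t)_{t\ge1}$ is bounded in $L^p$ for every finite $p$, so the convergence also holds in $L^p$.

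Recall that $u_0>u$ was arbitrary and that $\bar v$ depends on it. If $\bar v>u_0$ for some $u_0$, the theorem holds with $v=\bar v$. Otherwise $\limsup X_t/t\le u_0$ almost surely for every $u_0>u$, and it holds with $v=u$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:LLN}]
In case a), the constant in \eqref{e:main} must exceed $u$. In case b), apply Theorem~\ref{t:main} with each $u>c$, and its mirror image with each $u<c$. Either one of these applications gives the convergence of $X_t/t$, or $c\le\liminf X_t/t\le\limsup X_t/t\le c$ almost surely. Convergence in $L^p$ follows from (P2) as above.
\end{proof}

\section{Proof of Proposition~\ref{p:particles}}\label{s:particles}

In this section $\eta_t(x)$ denotes the occupation number. Constants may depend on the parameters of the system and on the number $M$ below. For $M\ge3$ and $d\ge1$, let
\[
S_\pm=\{(z,t):0\le t\le Md,\ d\le\pm(z-ct)\le Md\}.
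\]
We will prove that, for events $A_\pm$ determined by $\eta$ on $S_\pm$,
\begin{equation}\label{e:char}
|\Cov(A_-,A_+)|\le C/d.
\end{equation}

This implies the proposition. Let $u>c$ and $K=4(2+|c|+2r)$, and take squares $B$ and $B+(x,t)$ as in \eqref{e:sep}. Put $d=(x-ct)/4$, so that $4d\ge(u-c)t+Ks$. On $B$, widened by $r$ on each side, the function $(z,t')\mapsto z-ct'$ varies by at most $d-1$. By stationarity, we may assume that $B$ starts at time $0$ and that these values lie in $[-2d,-d]$. On the second widened square they then lie in $[2d,3d]$. So \eqref{e:char}, with $M=3+4/(u-c)$, gives $(\mathrm D^+_u)$ with $\delta(s)=\min\{1,C/s\}$. The case $u<c$ is symmetric.

We use two standard resampling bounds.

\medskip\noindent\textbf{Poisson processes.}
Let $A_1,A_2$ be determined by the restrictions of a Poisson process of intensity $\nu$ to sets $T_1,T_2$. Then
\begin{equation}\label{e:poisson}
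|\Cov(A_1,A_2)|\le2\nu(T_1\cap T_2),
\end{equation}
and the same holds for $[0,1]$-valued functions. Indeed, replacing the points in $T_1\cap T_2$ by an independent copy turns $A_2$ into an equally likely event that is independent of $A_1$. The replacement changes the configuration with probability at most $2\nu(T_1\cap T_2)$.

\medskip\noindent\textbf{Influences.}
Suppose that $\eta$ is a function of countably many independent variables $\xi_i$. Let $\Inf_i(A)$ be the probability that $\1_A$ changes when $\xi_i$ is resampled. For any partition of the indices into $\cI_-$ and $\cI_+$,
\begin{equation}\label{e:influence}
|\Cov(A_-,A_+)|\le\sum_{i\in\cI_+}\Inf_i(A_-)+\sum_{i\in\cI_-}\Inf_i(A_+).
\end{equation}
Indeed, resampling the variables of $\cI_+$ in $A_-$ and those of $\cI_-$ in $A_+$ produces independent events. Doing so one variable at a time, a union bound gives \eqref{e:influence}. The passage to infinitely many variables is justified by approximating $A_\pm$ by events that depend on finitely many.

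\begin{proof}[Proof of \eqref{e:char} for independent particles]
The particle trajectories form a Poisson process. A trajectory that starts at $y$ and visits both $S_-$ and $S_+$ deviates from $y+ct$ by at least $d+|y|$ before time $Md$. By Doob's inequality for the exponential martingales, this has probability at most $2e^{-(d+|y|)/C}$. Sum over $y$ and apply \eqref{e:poisson}.
\end{proof}

\begin{proof}[Proof of \eqref{e:char} for the zero-range process]
We use the graphical construction. Each site $y$ carries a Poisson process of unit intensity on $\R_+^2$, whose points have independent uniform signs. At a point $(t,U)$ with $U\le g(\eta_{t-}(y))$, a particle leaves $y$ in the direction given by the sign. Let $\xi_y$ consist of this process and $\eta_0(y)$, and take $\cI_+=\{y\ge0\}$.

Fix $y\ge0$ and let $\eta'$ be obtained by resampling $\xi_y$. Both $\eta$ and $\eta'$ are stationary. With $S=[-Md,-d]\cap\Z$ and $\lambda\in(0,1]$, put
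\[
\phi(z)=e^{-\lambda\dist(z,S)},\qquad V_t=\sum_z\phi(z)|\eta_t(z)-\eta'_t(z)|.
\]
The function $\phi$ is summable, and $\phi(z-1)+\phi(z+1)\le2\phi(z)\cosh\lambda$.

Jumps made by both processes do not change $V$. At a site $z\ne y$, only one of the processes jumps at rate $|g(\eta_t(z))-g(\eta'_t(z))|\le\Gamma_+|\eta_t(z)-\eta'_t(z)|$, and it is the one with more particles at $z$. Such a jump increases $V$ by at most $\phi(z\pm1)-\phi(z)$. Each jump from $y$ increases $V$ by at most $4\phi(y)$. The drift of $V$ is therefore at most
\[
aV_t+4\Gamma_+\phi(y)\big(\eta_t(y)+\eta'_t(y)\big),\qquad\text{where }a=\Gamma_+(\cosh\lambda-1).
\]
Also $\EE V_0\le2\rho\phi(y)$. A disagreement at a site of $S$ forces $V\ge1$. Optional stopping for $e^{-at}V_t$ gives
\[
\Inf_y(A_-)\le\PP\big(V_t\ge1\text{ for some }t\le Md\big)\le e^{aMd}(2\rho+8\Gamma_+\rho Md)\,e^{-\lambda(d+y)}.
\]
Choose $\lambda$ so small that $aM\le\lambda/2$. The sum over $y\ge0$ is then at most $Cde^{-\lambda d/2}$. The second sum in \eqref{e:influence} is bounded in the same way.
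\end{proof}

For the exclusion process we may assume $0<\rho<1$, as the other cases are deterministic. Each edge carries a Poisson process of arrows of rate one. An arrow points right with probability $p$ and left otherwise, and it moves a particle along the edge if the exclusion rule allows it. Two configurations that differ at a single site and use the same arrows differ at a single site at all later times. This site is the \emph{second-class particle}. Let $Q_t$ be its position when it starts at $0$ and the other sites are i.i.d.\ Bernoulli$(\rho)$. It jumps at rate at most $2$. The following lemma is proved in Appendix~\ref{s:appendix}.

\begin{lemma}\label{l:second}
For every $\theta>0$, the probability $\PP(\sup_{t\le T}|Q_t-ct|\ge\theta T)$ decays faster than any power of $T$.
\end{lemma}

\begin{proof}[Proof of \eqref{e:char} for the exclusion process]
We may assume $d\ge4$. The independent variables are the occupation numbers $\eta_0(y)$, which we place at $(y,0)$, and the sets of arrows on $\{y,y+1\}$ during $[n,n+1)$, which we place at $(y,n)$. Let $\cI_+$ contain those with $y-cn\ge0$. Variables with $n>Md$ have no influence. Put $W=\sup_{t\le Md}|Q_t-ct|$. We claim that the term of \eqref{e:influence} for a variable at $(y,n)$ is at most
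\begin{equation}\label{e:infASEP}
C\PP\big(W\ge d-2+|y-cn|\big).
\end{equation}

Consider a variable in $\cI_+$; the other case is the same. Flip the occupation of $y$ or $y+1$ at a fixed time $t\in[n,n+1)$. By stationarity, the resulting discrepancy moves like a translate of $Q$. Since $|c|\le1$, the probability that it visits $S_-$ is bounded by \eqref{e:infASEP}. This proves the claim for $\eta_0(y)$.

Next, add an arrow on $\{y,y+1\}$ at time $t$. This either has no effect or flips both sites. Perform the two flips in turn. After the first, the law of the configuration has bounded density with respect to the Bernoulli measure. So the probability that the added arrow changes $\eta$ on $S_-$ is again bounded by \eqref{e:infASEP}.

Finally, the influence of a set of arrows is at most twice the probability that deleting it changes $\eta$ on $S_-$. Put the deleted arrows back in chronological order. By the Mecke formula, this probability is at most
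\[
\int_n^{n+1}\PP\big(\text{an arrow added at time $t$ changes $\eta$ on $S_-$}\bigm|\text{no arrow on $\{y,y+1\}$ in $[t,n+1)$}\big)\,\dd t.
\]
The conditioning event has probability at least $e^{-1}$, so the claim follows.

Now sum \eqref{e:infASEP} over $y\in\Z$ and $n\le Md$. Since $\EE W^2\le Cd^2$, we get
\[
|\Cov(A_-,A_+)|\le Cd\,\EE\big[W\1_{\{W\ge d/2\}}\big]\le Cd^2\PP(W\ge d/2)^{1/2}.
\]
By Lemma~\ref{l:second}, this is at most $C/d$.
\end{proof}

\section{Proof of Theorem~\ref{t:sharp}}\label{s:sharp}

The environment is made of long thin streets that carry the walk at speed $a$ or $b$. Constants in this section may depend on $a$, $b$ and $\varepsilon$.

\medskip\noindent\textbf{Construction.}
The \emph{street} of order $k\in\N$, speed $\sigma\in\{a,b\}$ and base $(x,s)\in\R^2$ is the set
\[
\{(z,t):s\le t\le s+2^k,\ |z-x-\sigma(t-s)|\le k^2\}.
\]
Its diameter is at most $C_42^k$, for some $C_4\ge1$. For a small $\gamma\in(0,1)$, put
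\[
p_k=\gamma\min\{\delta(C_42^k),1/k\}.
\]
This sequence decreases to $0$. As $\sum_k\delta(C_42^k)=\infty$, the Cauchy condensation test gives $\sum_kp_k=\infty$. Independently for each $k$ and $\sigma$, place streets whose bases form a Poisson process of intensity $p_k4^{-k}$ on $\R^2$. The mean number of streets of order $k$ that meet a given square of side $s\ge1$ is at most
\begin{equation}\label{e:count}
Cp_k4^{-k}(2^k+s)(k^2+s).
\end{equation}
This is summable in $k$, so each bounded set meets finitely many streets.

If $(z,t)\in\LL$ lies in no street, set $\eta_t(z)=a$. Otherwise, consider the street of highest order that contains $(z,t)$, breaking ties by the earliest base. Set $\eta_t(z)=\sigma+\varepsilon$ if $z\le x+\sigma(t-s)$, and $\eta_t(z)=\sigma-\varepsilon$ if not. This defines an environment with at most five states. Take $\beta=1$, $\alpha(\xi)=1+\xi$ and $\Lambda=2+b+\varepsilon$, so that the local drift equals $\eta_t(z)$.

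\begin{proof}[Proof of Theorem~\ref{t:sharp}]
a) A street that meets both squares has $C_42^k\ge s$, and hence $p_k\le\gamma\delta(s)$. By \eqref{e:poisson} and \eqref{e:count},
\[
|\Cov(A_1,A_2)|\le C\gamma\delta(s)\sum_{k:\,C_42^k\ge s}2^{-k}(k^2+s)\le C\gamma\delta(s).
\]
We fix $\gamma$ so that the right-hand side is at most $\delta(s)$.

\smallskip
b) Let $v_\circ>b$, $C'=2v_\circ$ and $C''=1$; here constants may also depend on $v_\circ$. Two half-strips as in \eqref{e:oldDEC} lie within a time interval of length $d_V+2s\le d_H/v_\circ$. If a street of order $k$ meets both, then $d_H\le bd_H/v_\circ+2k^2$, so $d_H\le Ck^2$. By convexity, the street also meets the vertical segment at $x_1$ that spans this time interval. By \eqref{e:poisson} and \eqref{e:count}, the covariance is at most
\[
C\sum_{k:\,Ck^2\ge d_H}k^22^{-k}\le Ce^{-\sqrt{d_H}/C}.
\]
This implies \eqref{e:oldDEC}.

\smallskip
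c) We first show that a street is likely to carry a path along its whole length. Fix a street of order $k$, speed $\sigma$ and base $(x,s)$ with $s\ge0$, and suppose that it meets no other street of order at least $k$. Let $Z$ be the path from $(\lfloor x\rfloor,s)$, and let $Y_t=Z(t)-x-\sigma(t-s)$. While the path is in the street, the drift of $\cosh(\lambda Y)$ given $\eta$ is
\[
(\alpha+\beta)(\cosh\lambda-1)\cosh(\lambda Y)+\big((\alpha-\beta)\sinh\lambda-\sigma\lambda\big)\sinh(\lambda Y).
\]
For a small fixed $\lambda>0$, this is at most $\Lambda\lambda^2\cosh(\lambda Y)-\frac12\varepsilon\lambda|\sinh(\lambda Y)|\le1$. By optional stopping, the path leaves the street by time $s+2^k$ with probability at most $(\cosh\lambda+2^k)/\cosh(\lambda k^2)$, which tends to $0$.

Fix $\theta\in(0,1)$. Let $F_k$ be the event that exactly one street of order $k$ and speed $b$ has its base in
\[
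[-4\Lambda\theta2^k,-3\Lambda\theta2^k]\times[0,\theta2^k].
\]
The events $F_k$ are independent, and $\PP(F_k)\sim\Lambda\theta^2p_k$ is not summable. Let $E_k\subset F_k$ be the event that, in addition, this street meets no other street of order at least $k$, and its path stays in it for the whole duration $2^k$. Given $F_k$, the mean number of other streets of order at least $k$ that meet it is at most
\[
C\sum_{j\ge k}p_j2^{-j}(j^2+2^k)\le Cp_k,
\]
by \eqref{e:count}. Hence $\PP(E_k)\sim\PP(F_k)$. Moreover, $\PP(E_j\cap E_k)\le\PP(F_j)\PP(F_k)$ for $j\ne k$. The Kochen--Stone lemma gives
\[
\PP(E_k\text{ infinitely often})\ge\limsup_{n\to\infty}\frac{\big(\sum_{k\le n}\PP(E_k)\big)^2}{\sum_{j,k\le n}\PP(E_j\cap E_k)}=1.
\]

By (P2) and the law of large numbers for Poisson processes, almost surely $\sup_{t\le\theta2^k}|X_t|\le2\Lambda\theta2^k$ for all large $k$. For such $k$, on $E_k$, the walk is to the right of the street's path when the latter starts, at some time $s\le\theta2^k$. By (P1),
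\[
X_{s+2^k}\ge(b-4\Lambda\theta)2^k-k^2.
\]
Letting $\theta\to0$ along a sequence, we get $\limsup X_t/t\ge b$ almost surely. The same argument, with streets of speed $a$ based in $[3\Lambda\theta2^k,4\Lambda\theta2^k]\times[0,\theta2^k]$, gives $\liminf X_t/t\le a$.
\end{proof}

\appendix
\section{Deviation estimates for the second-class particle}\label{s:appendix}

We prove Lemma~\ref{l:second} by combining the coupling of Bal\'azs and Sepp\"al\"ainen \cite{BS} with a crude concentration bound for the current. Much finer tail estimates for the asymmetric process are due to Landon and Sosoe \cite{LS}. We call a probability \emph{negligible} if it decays faster than any power of $t$.

Define the height function by $H_0(0)=0$ and $H_t(z-1)-H_t(z)=\eta_t(z)$, where $H_t(z)-H_0(z)$ is the net number of jumps from $z$ to $z+1$ up to time $t$. A right arrow on $\{z,z+1\}$ replaces $H(z)$ by $\min\{H(z-1),H(z+1)+1\}$. A left arrow replaces it by $\max\{H(z-1)-1,H(z+1)\}$. Hence the supremum distance between two height functions that use the same arrows does not increase. Let $f(\rho)=(2p-1)\rho(1-\rho)$.

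\begin{lemma}\label{l:current}
Consider the stationary process of density $\rho$, and fix $v\in\R$ and $\varepsilon>0$. For $t\in\N$, the probability that $|H_t(\lfloor vt\rfloor)-(f(\rho)-\rho v)t|>\varepsilon t$ is negligible.
\end{lemma}
\begin{proof}
Up to sign, $H_t(\lfloor vt\rfloor)-H_t(0)$ is a sum of i.i.d.\ Bernoulli$(\rho)$ variables. So it suffices to treat $H_t(0)$, whose mean is $f(\rho)t$.

Delete all arrows on edges $\{z,z+1\}$ with $|z|>3t$. Also delete the arrows of an edge during $[n,n+1)$ whenever there are more than $t^{1/4}$ of them. Let $\hat H$ be the resulting height at $(0,t)$. A difference of heights spreads by at most one site per arrow, so
\[
\PP(\hat H\ne H_t(0))\le2\PP(\mathrm{Poisson}(t)\ge3t)+Ct^2e^{-t^{1/4}},
\]
which is negligible. Both heights are bounded in absolute value by the number of arrows on $\{0,1\}$ up to time $t$. Hence their means differ by $o(1)$.

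The variable $\hat H$ is a function of at most $6t+3$ initial occupation numbers and of the arrows in $t$ unit time slabs, and these are independent. By the contraction property, changing one occupation number changes $\hat H$ by at most $1$, and changing one slab changes it by at most $2t^{1/4}$. The bounded differences inequality gives $\PP(|\hat H-\EE\hat H|>\varepsilon t/4)\le2e^{-\sqrt t/C}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:second}]
Since $Q$ jumps at rate at most $2$, it is enough to show that $\PP(|Q_t-ct|>\theta t)$ is negligible for $t\in\N$ and every $\theta>0$. If $p=1/2$, then $Q$ is a symmetric simple random walk and this is clear. By reflection we may assume $p>1/2$. Exchanging particles with holes and reflecting space preserves $p$ and maps $(\rho,Q)$ to $(1-\rho,-Q)$. So it suffices to bound $\PP(Q_t>z)$, where $z=\lfloor(c+\theta)t\rfloor$.

Fix $0<\varepsilon<\min\{\rho,\theta/2\}$. Take initial configurations $\zeta_0\le\xi_0$ that are product Bernoulli away from the origin, with densities $\rho-\varepsilon$ and $\rho$, and that have $\zeta_0(0)=0$ and $\xi_0(0)=1$. Let $\eta_0$ be $\xi_0$ with the particle at the origin removed. Run the three processes with the same arrows. Then $\zeta\le\eta\le\xi$, and $Q$ is the discrepancy between $\eta$ and $\xi$.

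Label the particles of $\xi-\zeta$ from left to right by $\Z$, giving label $0$ to the one that starts at the origin, and keep the labels ordered as time evolves. The largest label at or to the left of $z$ at time $t$ is $H^\zeta_t(z)-H^\xi_t(z)$. Modifying the initial occupation of the origin changes heights by at most $1$, and
\[
\big(f(\rho-\varepsilon)-(\rho-\varepsilon)(c+\theta)\big)-\big(f(\rho)-\rho(c+\theta)\big)=\varepsilon\big(\theta-(2p-1)\varepsilon\big)\ge\varepsilon\theta/2.
\]
By Lemma~\ref{l:current}, this largest label is at least $\varepsilon\theta t/4$, except with negligible probability.

Let $\ell_t$ be the label at $Q_t$. It can change only when its particle is adjacent to another labeled particle. It then moves to the lower neighboring label at rate $p$, and to the higher one at rate $1-p$. The arrows that cause these moves do not affect $(\zeta,\xi)$, so they may be replaced by independent clocks. Given $(\zeta,\xi)$, the label is therefore a walk on $\Z$ with these rates, whose edges open and close at prescribed times.

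If $p=1$, then $\ell_t\le0$. Otherwise, the measure $\pi(i)=((1-p)/p)^i$ satisfies detailed balance at all times, and so $\PP(\ell_t=i)\le\pi(i)/\pi(0)=((1-p)/p)^i$. In both cases $\PP(\ell_t>\varepsilon\theta t/4)$ is negligible. On $\{Q_t>z\}$ we have $\ell_t>H^\zeta_t(z)-H^\xi_t(z)$, so $\PP(Q_t>z)$ is negligible as well.
\end{proof}

\end{document}
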